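\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\Div}{Div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Te}{\mathbb{T}_{\varepsilon}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\weak}{\rightharpoonup}

\begin{document}

\title[Cross-diffusion with independent advections]{Global solutions to cross-diffusion systems with independent advections for all pressure exponents in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

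\begin{abstract}
We consider species on $\R^d$ driven by a common pressure $p(s)$, where $s$ is the total density and $p'(s)=s^{\alpha-2}$, and by independent local and nonlocal advections. For two species, weak solutions are known to exist for all $\alpha>0$ if $d=1$, and for $\alpha\geq 1-\frac1d$ and bounded data on the $d$-dimensional torus. We remove the restriction on the exponent: a subsequence of the vanishing viscosity approximation converges to a global weak solution on $\R^d$ for every $d$, every $\alpha>0$ and all data in $L^1\cap L\log L$. In one dimension, we prove the same for any number of species. Below the exponent $1-\frac1d$ no upper bound on $s$ is available, and the sources in the relevant balance laws are not known to be integrable. The main new tool is a multiscale cutoff of the high densities, which restores integrability at a cost controlled by the entropy dissipation. We also show that below this exponent existence fails for advection fields that are only H\"older continuous.
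\end{abstract}

\maketitle

\section{Introduction}
We study nonnegative densities $u=(u_1,\dots,u_N)$ on $\R^d$ solving
\begin{equation}\label{eq:main}
\partial_t u_i=\DIV(u_i\nabla p(s))+\DIV(u_i\nabla\mathcal V^i[u]),\qquad s=\sum_{i=1}^N u_i .
\end{equation}
The pressure and the potentials are
$$
p(s)=\begin{cases}\frac{1}{\alpha-1}s^{\alpha-1}&\text{if }\alpha\neq1,\\ \log s&\text{if }\alpha=1,\end{cases}
\qquad\qquad \mathcal V^i[u]=V^i+\sum_{j=1}^N K^{i,j}*u_j,
$$
with $\alpha\in(0,\infty)$. The first term in \eqref{eq:main} is Darcy's law and is shared by all species, while the second may differ from one species to another. Diffusion acts only on the sum $s$. Consequently, in the viscous approximation
\begin{equation}\label{eq:visc_intro}
\partial_t u_i^\eps=\DIV(u_i^\eps\nabla p(s_\eps))+\DIV(u_i^\eps\nabla\mathcal V^i[u^\eps])+\eps\Delta u_i^\eps,
\end{equation}
the flux $u_i^\eps\nabla p(s_\eps)=\frac1\alpha\frac{u_i^\eps}{s_\eps}\nabla s_\eps^\alpha$ is a product of two sequences for which the a priori estimates give only weak convergence.

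The existence results for independent advections that we know of concern $N=2$.
\begin{itemize}
\item In one dimension, ordered segregated solutions were constructed in \cite{KM}, and solutions for $\alpha\le1$ under $BV$ assumptions on the data in \cite{MP1,ES,MP2}.
\item Skrzeczkowski \cite{S} proved by compensated compactness that, on $\R$, a subsequence of solutions to \eqref{eq:visc_intro} converges to a weak solution for every $\alpha>0$ and all bounded integrable data with finite first moment. Parker \cite{P} obtained existence on an interval from an Ole\u{\i}nik estimate. Weak solutions are not unique \cite{CJSY,EP}; see also \cite{SS}.
\item Makida and Murakawa \cite{MM} passed to the limit on the torus of any dimension. They allow general pressures, growth terms, and bounded external fields with integrable divergence. Their theory requires the total density to be bounded. For \eqref{eq:main}, it covers bounded data and $\alpha\ge1-\frac1d$.
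\end{itemize}

Our aim is to recover the whole range $\alpha\in(0,\infty)$ of \cite{S} in every dimension, on the whole space, and with the same assumptions on the potentials. The exponent $1-\frac1d$ obstructs this in two ways. First, it is the threshold for the $L^\infty$ bound in \cite{MM}. Second, the balance laws used in \cite{MM} contain $\nabla s$ as a source. The entropy controls $\nabla s^{\alpha/2}$ in $L^2$, so to bound this source in $L^1$ one needs $s\in L^{2-\alpha}$. Interpolation gives $s\in L^{\alpha+2/d}$, and $2-\alpha\le\alpha+\frac2d$ is again the condition $\alpha\ge1-\frac1d$.

\begin{Ass}\label{ass}
We assume that:
\begin{itemize}
\item $\nabla V^i,\nabla K^{i,j}\in W^{1,\infty}(\R^d)$,
\item $u_i^0\ge0$, and $s^0=\sum_i u_i^0$ satisfies $s^0\log(2+s^0)\in L^1(\R^d)$,
\item if $N\ge3$, also $|x|\,s^0\in L^1(\R^d)$.
\end{itemize}
\end{Ass}

We set $u_i/s=0$ where $s=0$.

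\begin{Def}\label{def}
Nonnegative functions $u_i\in L^\infty(0,T;L^1(\R^d))$ form a weak solution to \eqref{eq:main} with data $u_i^0$ if $s^\alpha\in L^1(0,T;W^{1,1}_{\loc}(\R^d))$ and, for all $i$ and all $\varphi\in C_c^\infty([0,T)\times\R^d)$,
$$
\int_0^T\!\!\int_{\R^d}u_i\,\partial_t\varphi+\int_{\R^d}u_i^0\,\varphi(0,\cdot)=\int_0^T\!\!\int_{\R^d}\Big(\frac1\alpha\frac{u_i}{s}\nabla s^\alpha+u_i\nabla\mathcal V^i[u]\Big)\cdot\nabla\varphi .
$$
\end{Def}

In our main result, $u^\eps$ is the solution of \eqref{eq:visc_intro} on a large torus, with the data and the fields regularized as in Section \ref{ss:apriori}.

\begin{thm}\label{thm:main}
Let $\alpha>0$ and $T>0$. Suppose that $N=2$ and $d$ is arbitrary, or that $d=1$ and $N$ is arbitrary. Under Assumption \ref{ass}, system \eqref{eq:main} has a weak solution with
$$
s\log(2+s)\in L^\infty(0,T;L^1_{\loc}(\R^d)),\qquad \nabla s^{\alpha/2}\in L^2(0,T;L^2_{\loc}(\R^d)).
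$$
Along a sequence $\eps\to0$, on every compact subset of $[0,T]\times\R^d$,
\begin{itemize}
\item $u_i^\eps\weak u_i$ weakly in $L^1$,
\item $s_\eps\to s$ a.e. and strongly in $L^1$,
\item $\nabla s_\eps^\alpha\to\nabla s^\alpha$ strongly in $L^q$ for some $q=q(\alpha,d)>1$,
\item if $d=1$, then $u_i^\eps\to u_i$ strongly in $L^1$ on the set where $s=0$ or $\partial_x\mathcal V^i[u]\ne\partial_x\mathcal V^j[u]$ for all $j\neq i$.
\end{itemize}
\end{thm}

A diagonal argument gives a solution for all times, and the proof applies also on a fixed torus. The next result shows that the range of exponents in \cite{MM} cannot be enlarged under the hypotheses on the fields made there. Its proof is local, so it is valid on a large torus too.

\begin{proposition}\label{prop:sharp}
Let $0<\alpha<1-\frac1d$. There are $T>0$, bounded compactly supported data, and a compactly supported potential $V$ with $\nabla V$ H\"older continuous and $\Delta V\in L^1$, such that \eqref{eq:main} with $V^i=V$ and $K^{i,j}=0$ has no weak solution on $(0,T)$.
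\end{proposition}

\begin{rem}
Definition \ref{def} asks for $\nabla s^\alpha\in L^1_{\loc}$, whereas the bounded solutions of \cite{S,MM} have $\nabla s^\alpha\in L^2$. We do not know whether bounded data yield bounded solutions when $\alpha<1-\frac1d$. We also leave open the case in which both $N\ge3$ and $d\ge2$, and the strong convergence of the individual densities beyond what is stated above.
\end{rem}

{\bf Notation.} We write $y=(t,x)$. The operators $\nabla$, $\DIV$, $\Delta$ act in $x$, and $\Div(f,F)=\partial_tf+\DIV F$. Until Section \ref{ss:blowup}, the subscript ``loc'' refers to compact subsets of $[0,T]\times\R^d$. We denote by $\Pi=\nabla\Delta^{-1}\DIV$ the projection onto gradients. It has symbol $\xi\otimes\xi/|\xi|^2$ and is bounded on $L^q$ for $1<q<\infty$. The parameter $\eps$ is always small, and constants $C$ do not depend on it.

{\bf Structure of the paper.} Section \ref{s:sketch} outlines the argument. Section \ref{s:apriori} contains the estimates, the treatment of low and high densities, and the balance laws. In Section \ref{s:cc} we freeze the coefficients at a typical point. Theorem \ref{thm:main} and Proposition \ref{prop:sharp} are proved in Section \ref{s:proof}.

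\section{Sketch of the proof}\label{s:sketch}

It suffices to prove that $\nabla s_\eps^\alpha$ converges strongly. Let $N=2$ and $c=u_1/s$. Every function $s\,h(c)$ satisfies a balance law whose source is of size $|\nabla s|$, and this source must be controlled at low and at high densities. At low densities, a De Giorgi iteration shows that $s_\eps$ is bounded below near almost every point of $\{s>0\}$.

At high densities we have no such pointwise information. Nor can we multiply the balance law by a function of $s_\eps$, because $\partial_ts_\eps$ is controlled only in a negative Sobolev space and $h(c_\eps)$ has no uniform regularity. Instead, we mollify the indicator of each set $\{s_\eps\le2^j\}$ on its own parabolic cylinder, whose shape is set by the diffusivity at density $2^j$, and multiply the results. The cost of the $j$-th factor is essentially the entropy dissipated at densities close to $2^j$, so it is summable in $j$ (Section \ref{ss:cutoff}).

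A blow-up at a typical point then produces balance laws with constant coefficients. We pair two of them antisymmetrically through the projection $\Pi$. This idea is due to Makida and Murakawa \cite{MM}, and is related to the interaction identity of \cite{GP}. They use the entropies $\sin(kc)$, $\cos(kc)$ and a differential inequality in $k$. We use Kruzhkov's entropies, for which their mechanism takes the form of a perfect square (Section \ref{ss:two}).

For $d=1$ and arbitrary $N$, we use the positive and negative parts of suitable linear combinations of the $u_i$. Entropies of this type are familiar from chromatography \cite{JPP}. They allow us to solve Tartar's equation \cite{T} directly (Section \ref{ss:many}).

\section{A priori estimates, cutoffs and balance laws}\label{s:apriori}

\subsection{A priori estimates}\label{ss:apriori}
Let $\Te$ be the torus $(-1/\eps,1/\eps)^d$. Fix $\chi\in C_c^\infty(B_1;[0,1])$ with $\chi=1$ on $B_{1/2}$. For a function $f$ on $\R^d$, let $f^{[\eps]}$ be the mollification at scale $\eps$ of $\chi(\sqrt\eps\,\cdot)f$, regarded as a function on $\Te$. We take
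$$
u_i^\eps(0)=(u_i^0)^{[\eps]}+\eps^{d+1},\qquad b_i^\eps=-(\nabla V^i)^{[\eps]}-\sum_j(\nabla K^{i,j})^{[\eps]}*u_j^\eps .
$$
We drop the index $\eps$ while it is fixed, and put
$$
c_i=\frac{u_i}{s},\qquad W=-\frac1\alpha\nabla s^\alpha,\qquad \beta=\sum_ic_ib_i,\qquad \kappa=\kappa(s)=s^{\alpha-1}+\eps .
$$
The approximate system and its sum are
\begin{equation}\label{eq:visc}
\partial_tu_i+\DIV(c_iW+u_ib_i)=\eps\Delta u_i,\qquad \partial_ts=\DIV(\kappa\nabla s-s\beta).
\end{equation}
Mass is conserved, so there are $M,B$ independent of $\eps$ with
$$
\int_{\Te}s\le M,\qquad |b_i|+|\nabla b_i|+\eps|\nabla^2b_i|\le B .
$$

System \eqref{eq:visc} has a global, smooth, positive solution. Indeed, its diffusion matrix has eigenvalues $\eps$ and $\kappa$, so it is locally solvable \cite{A}, and $u_i>0$ by the maximum principle. For every real $\gamma\notin[0,1]$,
$$
\frac{d}{dt}\int s^\gamma+\frac\eps2\gamma(\gamma-1)\int s^{\gamma-2}|\nabla s|^2\le\frac{B^2}{2\eps}\gamma(\gamma-1)\int s^\gamma ,
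$$
so, for fixed $\eps$, Moser's iteration bounds $s$ and $1/s$ on bounded time intervals. Scalar parabolic theory \cite{LSU} then gives in turn a H\"older bound for $s$, bounds for $\nabla s$ in every $L^q$ with $q<\infty$, and H\"older bounds for $u_i$, $\nabla s$, $\nabla u_i$ and higher derivatives. Hence the solution can be continued.

We will repeatedly use the identity
\begin{equation}\label{eq:renorm}
\partial_tf(s)=\DIV\big(f'(s)(\kappa\nabla s-s\beta)\big)-f''(s)\nabla s\cdot(\kappa\nabla s-s\beta)
\end{equation}
and the entropy dissipation $\D=s^{\alpha-2}|\nabla s|^2+\eps\sum_i|\nabla u_i|^2/u_i$. Note that
\begin{equation}\label{eq:D}
\kappa|\nabla s|^2\le s\D,\qquad |W|\le\sqrt{s^\alpha\D},\qquad \eps|\nabla u_i|\le\sqrt{\eps s\D}.
\end{equation}

\begin{proposition}\label{prop:est}
Let $m(\delta)=\sup_{t\le T}\int_{\Te}\min(s,\delta)\le M$ and $\delta_\eps=2M/|\Te|$. With level sets taken in $(0,T)\times\Te$, the following hold uniformly in $\eps$:
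\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $\delta^{\alpha-2}\int_{\{\delta<s<2\delta\}}|\nabla s|^2\le C(1+\delta^{1-\alpha})\,m(\delta)$ for $\delta>0$,
\item\label{E2} $|\{s>2\delta\}|\le C\delta^{-\alpha-2/d}(1+\delta^{1-\alpha})$ for $\delta\ge\delta_\eps$,
\item\label{E3} $s^\sigma$ is bounded in $L^1((0,T)\times\Te)$ for some $\sigma>\alpha$,
\item\label{E4} $s\log(2+s)$ is bounded in $L^\infty(0,T;L^1_{\loc}(\R^d))$, $\D$ in $L^1_{\loc}$, and $W$ in $L^{q_0}_{\loc}$ for some $q_0\in(1,2)$,
\item\label{E5} $\lim_{R\to\infty}\limsup_{\eps\to0}\int_0^T\int_{R<|x|<2/\sqrt\eps}s_\eps=0$, and for $\alpha\ge1-\frac2d$ the time integral may be replaced by a supremum,
\item\label{E6} if $d=1$ and $|x|s^0\in L^1$, then $\partial_tb_i$ is bounded in $L^1(0,T;L^\infty(\Te))$.
\end{enumerate}
\end{proposition}

\begin{proof}
\underline{Step 1. Proof of \ref{E1}--\ref{E3}.} We argue by truncation, as in \cite{BG}. Fix a smooth convex $f$ with $f=0$ on $[0,\frac12]$, $f'=1$ on $[4,\infty)$ and $f''>0$ on $[1,2]$. Let $f_\delta(s)=\delta f(s/\delta)$ and $\Xi_\delta(s)=\int_0^sf_\delta'\kappa$. For $0\le\psi(x)\le1$, identity \eqref{eq:renorm} and Young's inequality give
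\begin{equation}\label{eq:level}
\frac{d}{dt}\int\psi f_\delta(s)+\frac12\int\psi f_\delta''(s)\kappa|\nabla s|^2\le\int\Xi_\delta(s)\Delta\psi+BM\|\nabla\psi\|_\infty+C\delta^{1-\alpha}m(\delta).
\end{equation}
Take $\psi=1$. Since mass is conserved and $0\le s-f_\delta(s)\le\min(s,4\delta)$, we get \ref{E1}.

If $\delta\ge\delta_\eps$, the function $w=(\min(s/\delta,2)-1)_+$ vanishes on at least half of the torus. Therefore $\int w^{2+2/d}\le C\|w\|_1^{2/d}\|\nabla w\|_2^2$, and by scaling $C$ does not depend on the size of the torus. As $\|w\|_1\le M/\delta$, estimate \ref{E1} implies \ref{E2}. In \ref{E3} we take $\sigma=1$ if $\alpha<1$. If $\alpha\ge1$, we take $\sigma=\alpha+\frac1d$ and use \ref{E2} for $\delta\geq1$.

\underline{Step 2. Proof of \ref{E4}.} Let $E=\sum_i(u_i\log u_i-u_i+1)\ge0$, and let $\phi$ be the periodization of $e^{-\langle x\rangle}$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. Then $|\nabla\phi|+|\Delta\phi|\le C\phi$. Testing \eqref{eq:visc} with $\phi\log u_i$ gives
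$$
\frac{d}{dt}\int\phi E+\int\phi\D=\sum_i\int\Big(\log u_i\,(c_iW+u_ib_i)\cdot\nabla\phi-u_i\DIV(\phi b_i)\Big)+\eps\int E\Delta\phi .
$$
We have $|\sum_ic_i\log u_i|\le|\log s|+\log N$ and $s^\alpha(1+\log^2s)\le C(1+s^\sigma)$. By \eqref{eq:D}, the right-hand side is at most $\frac12\int\phi\D+C\int\phi(1+E+s^\sigma)$. Gr\"onwall's inequality gives the first two bounds. The third follows from \eqref{eq:D} and \ref{E3}, with $\frac1{q_0}=\frac12+\frac\alpha{2\sigma}$.

\underline{Step 3. Proof of \ref{E5}.} Let $\psi_R(x)=\psi(\log|x|/\log R)$, where $\psi$ is smooth and nondecreasing, $\psi=0$ on $(-\infty,\frac12]$ and $\psi=1$ on $[1,\infty)$. Then $|\Delta\psi_R|\le C|x|^{-2}/\log R$, with support in $\sqrt R\le|x|\le R$. As $R\to\infty$, we thus have $\|\nabla\psi_R\|_\infty\to0$, and $\|\Delta\psi_R\|_r\to0$ for all $r\in(1,\infty]$ with $r\ge\frac d2$.

If $\alpha\ge1-\frac2d$, the claim follows from
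$$
\frac{d}{dt}\int\psi_Rs\le\int\Big(\frac{s^\alpha}\alpha+\eps s\Big)|\Delta\psi_R|+BM\|\nabla\psi_R\|_\infty .
$$
Here we use H\"older's inequality with $r=\frac1{1-\alpha}$ if $\alpha<1$, and $s^\alpha\le s+s^\sigma$ with $r=\infty$ if $\alpha\ge1$.

Let $\alpha<1-\frac2d$ and $\delta<\frac12$. Then $\Xi_\delta(s)\le C_\delta s$, so \eqref{eq:level} yields
$$
\limsup_{R\to\infty}\limsup_{\eps\to0}\,\sup_t\int\psi_Rf_\delta(s)\le C\delta^{1-\alpha}.
$$
For the remaining part $s-f_\delta(s)$, estimate \ref{E2} gives
$$
\int_0^T\!\!\int_{|x|<2/\sqrt\eps}\min(s,4\delta)\le C\delta_\eps\eps^{-d/2}+C\int_0^{4\delta}z^{-\alpha-2/d}\,dz\le C\eps^{d/2}+C\delta^{1-\alpha-2/d}.
$$
We conclude by letting $\delta\to0$.

\underline{Step 4. Proof of \ref{E6}.} Extend $\langle x\rangle$ periodically from $(-1/\eps,1/\eps)$. Its second derivative is at most $\langle x\rangle^{-3}$ on $\Te$, so testing with it and using \ref{E3} bounds $\sup_t\int s|x|$. Hence $m(\delta)\le C\delta^{1/2}$ and $|\{s>\delta\}|\le C\delta^{-1/2}$. By \ref{E1},
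$$
\int_{\{\delta<s\le2\delta\}}|W|\le C\delta^{\alpha/2}\Big((1+\delta^{1-\alpha})\,m(\delta)\,|\{s>\delta\}|\Big)^{1/2}.
$$
This is at most $C(\delta^{\alpha/2}+\delta^{1/2})$ for $\delta\le1$ and, by \ref{E2}, at most $C(\delta^{-1}+\delta^{-\alpha})$ for $\delta\ge2$. Summing over dyadic $\delta$, we see that $W$ is bounded in $L^1((0,T)\times\Te)$. Finally, \eqref{eq:visc} gives $\|\partial_tb_i(t)\|_\infty\le C(1+\|W(t)\|_1)$.
\end{proof}

\subsection{Basic compactness}

\begin{proposition}\label{prop:conv}
Along a subsequence,
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $u_i^\eps\weak u_i$, $s_\eps\to s$ and $s_\eps^\alpha\to s^\alpha$ in $L^1_{\loc}$, and $s_\eps\to s$ a.e.,
\item\label{C2} $W_\eps\weak W:=-\frac1\alpha\nabla s^\alpha$ in $L^{q_0}_{\loc}$, and $W_\eps\one_{s=0}\to0$ in $L^1_{\loc}$,
\item\label{C3} $b_i^\eps\to b_i:=-\nabla\mathcal V^i[u]$ in $L^1_{\loc}$, and locally uniformly if $d=1$.
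\end{enumerate}
\end{proposition}

\begin{proof}
If $f'\in C_c^\infty(0,\infty)$, then $\nabla f(s_\eps)$ is bounded in $L^2_{\loc}$. By \eqref{eq:renorm}, $\partial_tf(s_\eps)$ is the divergence of a sequence bounded in $L^2_{\loc}$ plus a sequence bounded in $L^1_{\loc}$. The Aubin--Lions--Simon lemma \cite{Si} shows that $f(s_\eps)$ is precompact in $L^1_{\loc}$. Letting $f$ approximate the identity, and using the equi-integrability given by \ref{E3} and \ref{E4}, we obtain \ref{C1}. Then \ref{C2} follows from \ref{E4} and \eqref{eq:D}.

For $\zeta\in C_c^\infty(\R^d)$, the functions $t\mapsto\int\zeta u_j^\eps$ have equi-integrable derivatives, so they converge uniformly. By density, the same holds for $\zeta\in C_c(\R^d)$. Since $\nabla K^{i,j}$ is Lipschitz, the contribution of $\chi(\cdot/R)u_j^\eps$ to $b_i^\eps$ converges locally uniformly for each $R$. The rest is controlled by \ref{E5}, because the regularized kernels are supported in $|x|\le\eps^{-1/2}+\eps$.
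\end{proof}

\subsection{A lower bound away from the vacuum}

\begin{lem}\label{lem:vac}
Almost every $y_0$ with $s(y_0)>0$ has a neighbourhood on which $s_\eps\ge s(y_0)/4$ for all small $\eps$ in the subsequence.
\end{lem}

\begin{proof}
Let $y_0=(t_0,x_0)$ be a Lebesgue point of $s$ with respect to parabolic cylinders, and let $\delta=s(y_0)/4$. For small $r\le1$, the function $\tilde s=s_\eps(t_0+r^2t,x_0+rx)$ satisfies \eqref{eq:renorm} with a drift bounded by $B$. Put
$$
k_n=\delta(1+2^{-n}),\qquad Q_n=(-1-2^{-n},1+2^{-n})^{1+d},\qquad A_n=|\{\tilde s<k_n\}\cap Q_n| .
$$
Let $\phi_n\in C_c^\infty(Q_n)$ be a standard cutoff equal to $1$ on $Q_{n+1}$. Take $f\in C^{1,1}$ with $f=0$ on $[k_n,\infty)$ and $f''=\one_{(k_{n+1},k_n)}$. Then $|f'|^2\le2f$, and $\kappa$ is bounded below where $f''\ne0$. Also, $f'(\tilde s)\kappa\nabla\tilde s$ is the gradient of a bounded function vanishing on $\{\tilde s\ge k_n\}$. Testing \eqref{eq:renorm} with $\phi_n$, we find that $w=\phi_n|f'(\tilde s)|$ satisfies
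$$
\sup_t\int w^2+\iint|\nabla w|^2\le C4^nA_n ,
$$
with $C$ independent of $r$ and $\eps$. The parabolic Sobolev inequality gives $\iint w^{2+4/d}\le C(4^nA_n)^{1+2/d}$. Since $w=\delta2^{-n-1}$ on $\{\tilde s<k_{n+1}\}\cap Q_{n+1}$, we get $A_{n+1}\le C^{n+1}A_n^{1+2/d}$. Thus $A_n\to0$ if $A_0$ is small enough. By \ref{C1}, this is the case if we fix a small $r$ and then take $\eps$ small.
\end{proof}

\subsection{A cutoff of the high densities}\label{ss:cutoff}
The following proposition replaces the $L^\infty$ bound.

\begin{proposition}\label{prop:cut}
Let $\cO\Subset(0,T)\times\R^d$ be an open cube. For every large integer $J$ there are smooth functions $\theta_\eps:\cO\to[0,1]$ such that $\int_\cO(1-\theta_\eps)\le 2^{1-J}MT$ and
$$
\Gamma_\eps:=\theta_\eps|\nabla s_\eps|\one_{s_\eps\ge1}+(1+s_\eps)|\nabla_{t,x}\theta_\eps|+\sqrt{\kappa(s_\eps)s_\eps\D_\eps}\,|\nabla\theta_\eps|
$$
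is bounded in $L^1(\cO)$ uniformly in $\eps$.
\end{proposition}

\begin{proof}
Fix cubes $\cO\Subset\cO'\Subset\cO''\Subset(0,T)\times\R^d$. For $j\in\mathbb Z$ let
$$
S_j=\{2^j<s\le2^{j+1}\},\qquad D_j=\int_{\cO''\cap S_j}\D,\qquad\kappa_j=\kappa(2^j).
$$
Then $\sum_jD_j\le C$, and $\kappa$ is comparable to $\kappa_j$ on $S_j$. For $j\ge0$ we define time and length scales $\tau_j=2^{-(\alpha+2)j}$ and $\rho_j=\sqrt{\kappa_j\tau_j}$. Since $\kappa_j\ge2^{-j}$ and $\kappa_{j+1}\le2^\alpha\kappa_j$,
\begin{equation}\label{eq:scales}
\frac{\tau_j^2}{\rho_j^2}=\frac{\tau_j}{\kappa_j}\le2^{-j},\qquad\rho_{j+1}\le\frac{\rho_j}2 .
\end{equation}

\underline{Step 1. Crossing one dyadic level.} We claim that, if $j$ is large and $z=(t',x')$ satisfies $|t'|\le2\tau_j$ and $|x'|\le2\rho_j$, then
\begin{equation}\label{eq:cross}
\big|\{y\in\cO':s(y)>2^{j+1},\ s(y+z)\le2^j\}\big|\le Ce_j,\qquad e_j:=\tau_j2^{-j}D_j .
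\end{equation}
Let $f(s)=f_0(2^{-j}s)$, where $f_0$ is smooth, $f_0=0$ on $[0,1]$ and $f_0=1$ on $[2,\infty)$. Put $a=f(s)$ and $v=2^{-j}|\nabla s|\one_{S_j}$. By \eqref{eq:D},
$$
|\nabla a|\le Cv,\qquad\int_{\cO''}v^2\le C\,\frac{2^{-j}D_j}{\kappa_j}=C\,\frac{e_j}{\rho_j^2}.
$$
Let $\tilde a$ be the mollification of $a$ in $x$ at scale $\rho_j$, and let $y'=y+(t',0)$. On the set in \eqref{eq:cross},
$$
1=[a(y)-\tilde a(y)]+[\tilde a(y)-\tilde a(y')]+[\tilde a(y')-a(y+z)].
$$
The squared $L^2(\cO')$ norms of the first and third brackets are at most $C\rho_j^2\int v^2\le Ce_j$. For the second bracket we use \eqref{eq:renorm} in the form
$$
\partial_ta=\DIV(\kappa\nabla a)-\DIV(sf'(s)\beta)-f''(s)\kappa|\nabla s|^2+sf''(s)\beta\cdot\nabla s .
$$
After mollification in $x$ and integration over a time interval of length $|t'|$:
\begin{itemize}
\item the first term has squared $L^2$ norm at most $C\tau_j^2\rho_j^{-2}\kappa_j^2\int v^2\le Ce_j$,
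\item the second is bounded pointwise by $C\tau_j/\rho_j$, which is less than $\frac16$ for large $j$,
\item the third has $L^1$ norm at most $C\tau_j\kappa_j\int v^2\le Ce_j$,
\item the fourth has squared $L^2$ norm at most $C\tau_j^2\int v^2\le Ce_j$.
\end{itemize}
At each point of the set in \eqref{eq:cross}, one of the six contributions is at least $\frac16$. Chebyshev's inequality proves the claim.

\underline{Step 2. The cutoff.} Let $\eta_j$ be a fixed mollifier rescaled to the cylinder $|t|<\tau_j$, $|x|<\rho_j$. Define
$$
\theta_j=\eta_j*\one_{s\le2^j},\qquad\theta=\prod_{j\ge J}\theta_j,\qquad\omega_j=\tau_j|\partial_t\theta_j|+\rho_j|\nabla\theta_j|\le C .
$$
For fixed $\eps$ only finitely many factors differ from $1$. We have
$$
\int_\cO(1-\theta)\le\sum_{j\ge J}|\{s>2^j\}|\le2^{1-J}MT .
$$
Since $\nabla_{t,x}\theta_{j+1}=-\nabla_{t,x}\eta_{j+1}*\one_{s>2^{j+1}}$, averaging \eqref{eq:cross} over the shifts gives
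\begin{equation}\label{eq:cross2}
\int_\cO\theta_j\one_{s>2^{j+1}}+\int_\cO\theta_j\,\omega_{j+1}\le Ce_j\qquad(j\ge J).
\end{equation}

\underline{Step 3. The source.} From now on all integrals are over subsets of $\cO$. For $j\ge J$, the Cauchy--Schwarz inequality, \eqref{eq:cross2} and \eqref{eq:scales} give
$$
\int_{S_{j+1}}\theta|\nabla s|\le C\Big(\frac{2^jD_{j+1}}{\kappa_j}\Big)^{1/2}e_j^{1/2}\le C\sqrt{D_jD_{j+1}},
$$
which is summable. On $\{1\le s\le2^{J+1}\}$ we have $|\nabla s|\le C_J\sqrt\D$. This bounds the first term of $\Gamma_\eps$.

\underline{Step 4. The derivatives of the cutoff.} Let $\Theta_j=\prod_{k\ge J,\,k\ne j}\theta_k$, so that $\nabla_{t,x}\theta=\sum_j\Theta_j\nabla_{t,x}\theta_j$. The term $j=J$ contributes at most $C_J$ to $\int\Gamma_\eps$, by \ref{E3} and \ref{E4}. As $\tau_j\le\rho_j$, the term $j>J$ contributes at most $X_j+Y_j$, where
$$
X_j=\frac1{\tau_j}\int(1+s)\Theta_j\omega_j,\qquad Y_j=\frac1{\rho_j}\int\sqrt{\kappa s\D}\,\Theta_j\omega_j .
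$$
We have $\Theta_j\le\theta_{j-1}$, and $\Theta_j\le\theta_{k-1}$ for $k\ge j+2$. Thus \eqref{eq:cross2} gives
$$
\int\Theta_j\omega_j\le Ce_{j-1},\qquad\int_{S_k}\Theta_j\omega_j\le Ce_{k-1}\quad(k\ge j+2).
$$
We use the first bound on $\{s\le2^{j+2}\}$ and the second on the higher levels. For $Y_j$ we also apply the Cauchy--Schwarz inequality on each $S_k$. The result is
\begin{align*}
X_j&\le CD_{j-1}+C\sum_{k\ge j+2}\frac{\tau_k}{\tau_j}D_{k-1},\\
Y_j&\le C\sum_{k\le j+1}\Big(\frac{2^k\kappa_k}{2^j\kappa_j}\Big)^{1/2}\sqrt{D_kD_{j-1}}+C\sum_{k\ge j+2}\frac{\rho_k}{\rho_j}\sqrt{D_kD_{k-1}} .
\end{align*}
Since $s\kappa(s)=s^\alpha+\eps s$, we have $2^k\kappa_k/(2^j\kappa_j)\le C2^{-\min(\alpha,1)(j-k)}$ for $k\le j+1$. Hence all three weights decay geometrically in $|j-k|$, uniformly in $\eps$. It follows that $\sum_{j>J}(X_j+Y_j)\le C\sum_kD_k\le C$.
\end{proof}

\subsection{Balance laws}\label{ss:laws}
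\underline{Two species.} Let $N=2$, $c=c_1$ and $g=b_1-b_2$. For $h\in C^2([0,1])$ set
\begin{equation}\label{eq:Psi}
\Psi_h(c)=(1-c)h(c)+2\int_0^ch .
\end{equation}
The function $\eta=s\,h(c)$ is homogeneous of degree one in $(u_1,u_2)$, and $\partial_{u_1}\eta=\Psi_h'(c)$. Multiply \eqref{eq:visc} by $\partial_{u_i}\eta$ and sum. By homogeneity, the common velocity $W/s+b_2$ contributes $\DIV(\eta(W/s+b_2))$. The remaining advection term is $\Psi_h'(c)\DIV(csg)$. We obtain the balance laws used in \cite{S} for powers $h$, and in \cite{MM} in general:
\begin{equation}\label{eq:law2}
\begin{split}
\partial_t\eta+\DIV\big(h(c)(W+sb_2)&+\Psi_h(c)sg-\eps\nabla\eta\big)\\
&=(\Psi_h-c\Psi_h')\DIV(sg)-\eps sh''(c)|\nabla c|^2 .
\end{split}
\end{equation}

\underline{One dimension.} Let $d=1$ and $\gamma\in\R$. Consider an open set on which all $|b_i-\gamma|$ are bounded below uniformly in $\eps$. Put $a_i=(b_i-\gamma)^{-1}$ and $\ell=\sum_ia_iu_i$. Since $\sum_ia_iu_ib_i=\gamma\ell+s$, we have $\partial_t\ell+\partial_x(\ell(W/s+\gamma))-\eps\partial_x^2\ell=\mathcal R$, where
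$$
\mathcal R=-\partial_xs+\sum_i\Big(u_i\partial_ta_i+(c_iW+u_ib_i-2\eps\partial_xu_i)\partial_xa_i-\eps u_i\partial_x^2a_i\Big).
$$
Kato's inequality gives, for $\ell_\pm=\max(\pm\ell,0)$,
\begin{equation}\label{eq:lawN}
\partial_t\ell_\pm+\partial_x\big(\ell_\pm(W/s+\gamma)-\eps\partial_x\ell_\pm\big)\le|\mathcal R| .
\end{equation}

We use \eqref{eq:law2} if $N=2$ and \eqref{eq:lawN} if $N\ge3$. (The case $N=1$ follows by splitting the species into two identical ones.) By \eqref{eq:D}, both are pairs $(\eta,F)$ satisfying
\begin{equation}\label{eq:law}
\begin{gathered}
|\eta|\le Cs,\qquad|F|\le C\big(s+\sqrt{\kappa s\D}\big),\\
\Div(\eta,F)\le C\big(|\nabla s|+s+|W|+\D+\varrho\big).
\end{gathered}
\end{equation}
Here $\varrho=0$ if $N=2$. If $N\ge3$, then $\varrho=s\sum_i|\partial_tb_i|$, which is bounded in $L^1$ by \ref{E6}.

\section{Blow-up and compensated compactness}\label{s:cc}

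\subsection{Two compensated compactness lemmas}
We call a sequence of distributions \emph{negligible} if it has the form $\Div E_n+\mu_n$, where $E_n\to0$ in $L^1_{\loc}$ and the $\mu_n$ are locally uniformly bounded measures. The first lemma is a variant of Murat's lemma \cite{M}.

\begin{lem}\label{lem:murat}
Let $X_n$ be bounded in $L^r(\R^{1+d};\R^{1+d})$, $1<r<\infty$, with supports in a fixed compact set. If $\Div X_n$ is negligible, then it is precompact in $W^{-1,q}(\R^{1+d})$ for $1<q<r$.
\end{lem}

\begin{proof}
After multiplying by a cutoff, we may assume that $E_n$ and $\mu_n$ are supported in a fixed compact set. Let $\mathcal B=(1-\Delta_{t,x})^{-1/2}$. Then $\mathcal B\Div E_n\to0$ in measure by the weak $(1,1)$ estimate, and $\mathcal B\mu_n$ is precompact in $L^1$. Thus $\mathcal B\Div X_n$ is precompact for convergence in measure. It is also bounded in $L^{\tilde r}$ for all $1<\tilde r\le r$, so it is precompact in $L^q$.
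\end{proof}

The second lemma is a constant-coefficient form of the pairing introduced in \cite{MM}. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\R^{1+d})$.

\begin{lem}\label{lem:pair}
For $i=1,2$, let $(f_n^i,F_n^i)$ be bounded in $L^2(\R^{1+d})$, with supports in a fixed compact set. Suppose that $f_n^i\weak0$ and that $\Div(f_n^i,F_n^i)$ is precompact in $H^{-1}$. Then, for every $g\in\R^d$,
$$
\langle\Pi(f_n^1g),F_n^2\rangle-\langle\Pi(f_n^2g),F_n^1\rangle\to0 .
$$
\end{lem}

\begin{proof}
Passing to a subsequence and subtracting the weak limits, we may assume $F_n^i\weak0$. In the Fourier variables $(\tau,\xi)$ we then have
$$
\tau\hat f_n^i+\xi\cdot\hat F_n^i=(1+|\tau|+|\xi|)\,e_n^i,\qquad\|e_n^i\|\to0 .
$$
Fix $\delta\in(0,1)$. On the set $|\tau|+|\xi|\le1$, we have $\hat f_n^i\to0$ in $L^2$ by dominated convergence. On the part of the cone $|\xi|<\delta|\tau|$ outside this set, the identity bounds the $L^2$ norm of $\hat f_n^i$ by $C\delta+o(1)$. On the remaining set $\Omega_\delta$, it gives $\xi\cdot\hat F_n^i/|\xi|=-\tau\hat f_n^i/|\xi|+o(1)$ in $L^2$. Therefore
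$$
\langle\Pi(f_n^1g),F_n^2\rangle=-\operatorname{Re}\int_{\Omega_\delta}\frac{\tau\,(g\cdot\xi)}{|\xi|^2}\,\hat f_n^1\,\overline{\hat f_n^2}+O(\delta)+o(1).
$$
The main term is symmetric in the two indices, and $\delta$ is arbitrary.
\end{proof}

\subsection{Blow-up at a typical point}\label{ss:blowup}
We apply Proposition \ref{prop:cut} to countably many cubes $\cO$ covering $(0,T)\times\R^d$, and to all large $J$. The functions $\theta_\eps$ are bounded in $W^{1,1}(\cO)$. Passing to a diagonal subsequence, we may assume for each pair $(\cO,J)$ that $\theta_\eps\to\theta$ in $L^1(\cO)$, and that
$$
\Lambda_\eps:=1+s_\eps+\D_\eps+|W_\eps|^{q_0}+\varrho_\eps+\Gamma_\eps
$$
converges weakly$^*$ to a finite measure $\Lambda$ on $\cO$. We may also assume that $|W_\eps-W|\weak\omega$ in $L^{q_0}_{\loc}$, and that $(c_1^\eps,\dots,c_N^\eps)$ generates a Young measure $\nu_y$ on the simplex. Our goal is to show that $\omega=0$.

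For almost every $y_0$ with $s_0:=s(y_0)>0$, there is a pair $(\cO,J)$ such that:
\begin{itemize}
\item $y_0\in\cO$ and $\theta_0:=\theta(y_0)>0$,
\item $\Lambda$ has finite upper density at $y_0$ with respect to the Lebesgue measure,
\item $y_0$ is a Lebesgue point of $s,u_i,b_i,\theta,W,\omega$, and of $y\mapsto\int h\,d\nu_y$ for all continuous $h$,
\item the conclusion of Lemma \ref{lem:vac} holds.
\end{itemize}
The first property follows from $|\{\theta=0\}|\le2^{1-J}MT$.

We fix such a point. Put $W_0=W(y_0)$, $\lambda_i=b_i(y_0)$, $\nu=\nu_{y_0}$, and $\overline h=\int h\,d\nu$. Fix also a function $\mathsf T$ with $\mathsf T'\in C_c^\infty(0,\infty)$ and $\mathsf T'=1$ near $s_0$. Let $Q=(-1,1)^{1+d}$ and $r_n\to0$. An index $n$ will denote the function with index $\eps_n$ evaluated at $y_0+r_ny$, $y\in Q$. If $\eps_n\to0$ fast enough, then
\begin{equation}\label{eq:blow}
\begin{gathered}
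\int_Q\Lambda_n\le C,\qquad(s_n,\theta_n,b_{i,n})\to(s_0,\theta_0,\lambda_i)\text{ in }L^1(Q),\\
W_n\weak W_0\quad\text{and}\quad|W_n-W_0|\weak\omega(y_0)\quad\text{in }L^{q_0}(Q),\\
(c_{i,n})_i\text{ generates the homogeneous Young measure }\nu,\\
\pi_n:=r_n^{-1}\big(\mathsf T(s_{\eps_n})-\mathsf T(s)\big)(y_0+r_n\,\cdot)\to0\text{ in }L^2(Q).
\end{gathered}
\end{equation}

Let $(\eta,F)$ satisfy \eqref{eq:law} near $y_0$. By Lemma \ref{lem:vac}, we have $|\nabla s_\eps|\one_{s_\eps<1}\le C\sqrt{\D_\eps}$ there. Hence $\Div(\theta_\eps\eta,\theta_\eps F)\le C\Lambda_\eps$ near $y_0$, and after rescaling
\begin{equation}\label{eq:resc}
\Div(\theta_n\eta_n,\theta_nF_n)\le Cr_n\Lambda_n\quad\text{in }Q .
\end{equation}
The field on the left is bounded in $L^1(Q)$, so this one-sided bound shows that its divergence is a locally uniformly bounded measure. By \eqref{eq:blow}, replacing $s_n,\theta_n,b_{i,n}$ in this field by their limits changes it by $o(1)$ in $L^1(Q)$. The viscous fluxes tend to zero in $L^1(Q)$ by \eqref{eq:D}. Thus \emph{the left-hand sides of \eqref{eq:law2} and \eqref{eq:lawN}, with frozen coefficients and without viscosity, are negligible in $Q$.}

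\subsection{Darcy's law for the oscillations}
Fix $0\le\varphi\in C_c^\infty(Q)$ with $\varphi\not\equiv0$, and put
$$
U_n=\frac{W_n-W_0}{s_0},\qquad G_n=\sum_i(c_{i,n}-\overline{c_i})\lambda_i,\qquad w_n=-\Pi(\varphi G_n).
$$
The sequence $w_n$ is bounded in $L^q(\R^{1+d})$ for every $1<q<\infty$.

\begin{proposition}\label{prop:darcy}
We have $\varphi U_n-w_n\to0$ in $L^1(Q)$. In particular, if $w_n\to0$ in $L^2(Q)$, then $\omega(y_0)=0$.
\end{proposition}

\begin{proof}
Fix $q\in(1,q_0)$ and let $\kappa_0=s_0^{\alpha-1}$.

\underline{Step 1. Time regularity of $G_n$.} By \eqref{eq:visc} and \eqref{eq:blow}, $\partial_tc_{i,n}+\DIV(c_{i,n}(W_n/s_0+\lambda_i))$ is negligible. We multiply this field by $\varphi$, subtract its weak limit (along a subsequence), and apply Lemma \ref{lem:murat}. This gives, componentwise,
\begin{equation}\label{eq:dtG}
\partial_t(\varphi G_n)=\DIV H_n+\partial_tE_n+E_n',
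\end{equation}
with $H_n$ bounded in $L^q$ and $E_n,E_n'\to0$ in $L^q$.

Next, let $\zeta\in C_c^\infty(Q)$. The functions $t\mapsto\int\zeta u_{i,n}\,dx$ are bounded in $W^{1,1}$, and $u_{i,n}-s_0c_{i,n}\to0$ in $L^1(Q)$. Hence $\int\zeta G_n\,dx\to0$ in $L^2(dt)$. Applying this to $\zeta e^{-ix\cdot\xi}$ and using that $G_n$ is bounded, we obtain
\begin{equation}\label{eq:H-1}
\zeta G_n\to0\quad\text{in }L^2(\R;H^{-1}(\R^d)).
\end{equation}

\underline{Step 2. The equation for $\pi_n$.} Consider \eqref{eq:renorm} with $f=\mathsf T$. Its last term and $|\nabla\mathsf T(s_\eps)|^2$ are bounded by $C\Lambda_\eps$. By Proposition \ref{prop:conv}, its limit is
$$
\partial_t\mathsf T(s)=\DIV\Big(s^{\alpha-1}\nabla\mathsf T(s)-\mathsf T'(s)\sum_iu_ib_i\Big)+\mu,\qquad|\mu|+|\nabla\mathsf T(s)|^2\,dy\le C\Lambda .
$$
In particular, $\nabla\pi_n$ is bounded in $L^2(Q)$. We subtract the two equations, rescale, and freeze the coefficients:
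$$
r_n\partial_t\pi_n-\kappa_0\Delta\pi_n=-s_0\DIV G_n+\DIV R_n+\mu_n,\qquad|\mu_n|(Q)\le Cr_n .
$$
The error $R_n$ is bounded in $L^2(Q)$, because $\kappa$ is bounded on the support of $\mathsf T'$. It tends to zero in measure by \eqref{eq:blow} and the choice of $y_0$, hence in $L^q(Q)$. Moreover, $\mathsf T'(s_n)=\mathsf T'(s(y_0+r_n\,\cdot))=1$ outside sets of vanishing measure, so equi-integrability gives
\begin{equation}\label{eq:Wpi}
W_n-W_0+\kappa_0\nabla\pi_n\to0\quad\text{in }L^1(Q).
\end{equation}
Let $L=1-\kappa_0\Delta$ and $L_n=r_n\partial_t+L$. Since $\pi_n\to0$ in $L^2(Q)$,
\begin{equation}\label{eq:Ln}
L_n(\varphi\pi_n)=-s_0\DIV(\varphi G_n)+s_0G_n\cdot\nabla\varphi+\DIV\tilde R_n+\tilde\mu_n\quad\text{in }\R^{1+d},
\end{equation}
where $\tilde R_n\to0$ in $L^q$ and $\tilde\mu_n\to0$ in total variation.

\underline{Step 3. Inversion.} The operator $\nabla L_n^{-1}\DIV$ is bounded on $L^q$ by the parabolic Calder\'on--Zygmund estimate, and $\nabla L_n^{-1}$ is a convolution with an $L^1$ kernel. Rescaling time shows that both norms are independent of $r_n$. So the last two terms of \eqref{eq:Ln} contribute $o(1)$ in $L^1(Q)$ to $\nabla(\varphi\pi_n)$. So does the second term, by \eqref{eq:H-1}, because the symbol of $\nabla L_n^{-1}$ is bounded by $C/(1+|\xi|)$.

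For the first term, the identity $L_n^{-1}-L^{-1}=-r_nL_n^{-1}L^{-1}\partial_t$ and \eqref{eq:dtG} give
$$
\nabla(L_n^{-1}-L^{-1})\DIV(\varphi G_n-E_n)=-r_n\nabla L_n^{-1}\big[L^{-1}\DIV(\DIV H_n+E_n')\big].
$$
The right-hand side is $O(r_n)$ in $L^q$, and the term with $E_n$ on the left tends to zero in $L^q$. Thus we may replace $L_n^{-1}$ by $L^{-1}$. Finally, the symbol of $\kappa_0\nabla L^{-1}\DIV+\Pi$ is bounded by $C/(1+|\xi|^2)$. Using \eqref{eq:H-1} once more, we get $\kappa_0\nabla(\varphi\pi_n)=s_0\Pi(\varphi G_n)+o(1)$ in $L^1(Q)$. Together with \eqref{eq:Wpi}, this proves the first claim. The second follows from \eqref{eq:blow}.
\end{proof}

\section{Absence of oscillations and the proof of Theorem \ref{thm:main}}\label{s:proof}

We keep the point $y_0$ and the notation of Section \ref{s:cc}.

\subsection{The case of two species}\label{ss:two}

\begin{proposition}\label{prop:two}
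If $N=2$, then $\|w_n\|\to0$.
\end{proposition}

\begin{proof}
Write $c_n=c_{1,n}$, extended by zero outside $Q$, and $g=\lambda_1-\lambda_2$. For a bounded Borel function $h$ on $[0,1]$ put
$$
f_n[h]=\varphi\,(h(c_n)-\overline h),\qquad Z_n[h]=\Pi(f_n[h]\,g).
$$
Then $w_n=-Z_n[\mathrm{id}]$.

\underline{Step 1. The pairing identity.} Let $h\in C^2$ and $A=W_0/s_0+\lambda_2$. By Section \ref{ss:blowup},
$$
\partial_th(c_n)+\DIV\big(h(c_n)(U_n+A)+\Psi_h(c_n)g\big)
$$
is negligible in $Q$. We multiply by $\varphi$ and use Proposition \ref{prop:darcy}. It follows that $\Div(f_n[h],F_n[h])$ is negligible in $\R^{1+d}$, where
$$
F_n[h]=\one_Qh(c_n)w_n+f_n[h]A+f_n[\Psi_h]g .
$$
This field is bounded in $L^4$, so its divergence is precompact in $H^{-1}$ by Lemma \ref{lem:murat}. We apply Lemma \ref{lem:pair} to two functions $h,\tilde h$. The terms containing $A$ cancel, because the symbol $(g\cdot\xi)(A\cdot\xi)/|\xi|^2$ is real and even. We obtain
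\begin{equation}\label{eq:pair}
\big\langle Z_n[h],\one_Q\tilde h(c_n)w_n+Z_n[\Psi_{\tilde h}]\big\rangle-\big\langle Z_n[\tilde h],\one_Qh(c_n)w_n+Z_n[\Psi_h]\big\rangle\to0 .
\end{equation}
This remains true for bounded piecewise continuous $h,\tilde h$ whose jump points are not atoms of the law of $c_1$ under $\nu$. Indeed, such a function has uniformly bounded smooth approximations $h^m$ with $\lim_m\limsup_n\|h^m(c_n)-h(c_n)\|_{L^4(Q)}=0$, and $w_n$ is bounded in $L^4$.

\underline{Step 2. A perfect square.} For $k\in\R$ let $h_k(c)=(c-k)_+$ and $\chi_k(c)=\one_{c>k}$. If $k\in(0,1)$, then \eqref{eq:Psi} gives
$$
\Psi_{h_k}=(1-k)h_k,\qquad\Psi_{\chi_k}=(1-k)\chi_k+h_k .
$$
We suppress $n$ and write $Z_k=Z_n[h_k]$, $Y_k=Z_n[\chi_k]$, $h_k=h_k(c_n)$, $\chi_k=\chi_k(c_n)$ and $w=w_n$. For all but countably many $k\in(0,1)$, relation \eqref{eq:pair} with the pair $(h_k,\chi_k)$ becomes
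$$
I_n(k):=\langle Z_k,\chi_kw\rangle+\|Z_k\|^2-\langle Y_k,h_kw\rangle\to0 .
$$
The functions $I_n$ are uniformly bounded, so $\int_0^1I_n\,dk\to0$.

Now consider the Lipschitz function $\mathcal E(k)=\langle Z_k+w,h_kw\rangle$. It vanishes at $k=0$ because $Z_0=-w$, and at $k=1$ because $h_1=0$. Since $\partial_kZ_k=-Y_k$, $\partial_kh_k=-\chi_k$ and $\chi_k^2=\chi_k$, we have for a.e. $k$
$$
-\mathcal E'(k)=\langle Y_k,h_kw\rangle+\langle Z_k,\chi_kw\rangle+\|\chi_kw\|^2=\|Z_k+\chi_kw\|^2-I_n(k).
$$
Integrating over $(0,1)$ gives $\int_0^1\|Z_k+\chi_kw\|^2dk\to0$. The integrand vanishes identically for $k<0$ and for $k\ge1$, so
\begin{equation}\label{eq:square}
\int_\R\|Z_k+\chi_kw\|^2\,dk\to0 .
\end{equation}

\underline{Step 3. Conclusion.} Let $\delta\in(0,1)$. We have $\|Z_k-Z_{k+\delta}\|\le C\delta$ and, pointwise, $\int_{-1}^1|\chi_k-\chi_{k+\delta}|^2dk=\delta$. By \eqref{eq:square},
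$$
\delta\,\|w_n\|^2=\int_{-1}^1\|(\chi_k-\chi_{k+\delta})w_n\|^2\,dk\le C\delta^2+o(1).
$$
Thus $\limsup_n\|w_n\|^2\le C\delta$ for every $\delta$.
\end{proof}

If $d=1$, then $\Pi$ is the identity. In this case Proposition \ref{prop:two} says that $\nu$ is a Dirac mass whenever $\lambda_1\ne\lambda_2$.

\subsection{The case of many species on the line}\label{ss:many}

\begin{proposition}\label{prop:many}
Let $d=1$ and $N\ge3$. Let $\mu_1<\dots<\mu_m$ be the distinct values among $\lambda_1,\dots,\lambda_N$. Then each $C_k=\sum_{i:\lambda_i=\mu_k}c_i$ is constant $\nu$-almost everywhere. In particular, $\|w_n\|\to0$.
\end{proposition}

\begin{proof}
\underline{Step 1. Tartar's equation.} For $\gamma\notin\{\mu_1,\dots,\mu_m\}$ define, on the simplex,
$$
\ell_\gamma(c)=\sum_k\frac{C_k}{\mu_k-\gamma},\qquad\rho_\gamma^\pm=(\ell_\gamma)_\pm,\qquad\mathsf V(c)=\frac{W_0}{s_0}-\sum_i\lambda_i(c_i-\overline{c_i}).
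$$
By \ref{C3}, inequality \eqref{eq:lawN} holds near $y_0$ for small $\eps$. Since $\Pi$ is the identity and $\varphi$ is arbitrary, Proposition \ref{prop:darcy} gives $W_n/s_0-\mathsf V(c_n)\to0$ in $L^1_{\loc}(Q)$, where now $c_n=(c_{i,n})_i$. By Section \ref{ss:blowup} and Lemma \ref{lem:murat},
$$
\partial_t\rho_\gamma^\pm(c_n)+\partial_x\big(\rho_\gamma^\pm(c_n)(\mathsf V(c_n)+\gamma)\big)
$$
is precompact in $H^{-1}_{\loc}(Q)$. The Div-Curl Lemma \cite{T} then gives, for $\rho=\rho_\gamma^\pm$ and $\tilde\rho=\rho_{\tilde\gamma}^\pm$ with any choice of signs,
\begin{equation}\label{eq:tartar}
(\gamma-\tilde\gamma)\,\overline{\rho\tilde\rho}=\overline{\tilde\rho}\;\overline{\rho(\mathsf V+\gamma)}-\overline\rho\;\overline{\tilde\rho(\mathsf V+\tilde\gamma)} .
\end{equation}

\underline{Step 2. The Riemann invariants are constant.} Fix $k<m$. On $(\mu_k,\mu_{k+1})$, the function $\gamma\mapsto\ell_\gamma(c)$ is strictly increasing. So there is a unique $z_k(c)\in[\mu_k,\mu_{k+1}]$ such that, on this interval, $\ell_\gamma(c)<0$ for $\gamma<z_k(c)$ and $\ell_\gamma(c)>0$ for $\gamma>z_k(c)$. It depends continuously on $c$.

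Suppose that the $\nu$-essential infimum $z_-$ of $z_k$ is smaller than its essential supremum $z_+$. For $\gamma\in(z_-,z_+)$, both averages $\overline{\rho_\gamma^\pm}$ are positive, and we can define
$$
v^\pm(\gamma)=\overline{\rho_\gamma^\pm(\mathsf V+\gamma)}\,\big/\,\overline{\rho_\gamma^\pm}.
$$
Let $z_-<\gamma<\tilde\gamma<z_+$. The products $\rho_\gamma^+\rho_{\tilde\gamma}^-$ and $\rho_{\tilde\gamma}^+\rho_{\tilde\gamma}^-$ vanish identically, so \eqref{eq:tartar} gives $v^+(\gamma)=v^-(\tilde\gamma)=v^+(\tilde\gamma)$. Applying \eqref{eq:tartar} to $\rho_\gamma^+$ and $\rho_{\tilde\gamma}^+$, we deduce $\overline{\rho_\gamma^+\rho_{\tilde\gamma}^+}=0$. But this product is positive on $\{z_k<\gamma\}$, a set of positive $\nu$-measure. Hence $z_k$ is constant $\nu$-a.e.

\underline{Step 3. Conclusion.} We have the polynomial identity
$$
\sum_{k=1}^mC_k\prod_{l\ne k}(\gamma-\mu_l)=\prod_{k=1}^{m-1}(\gamma-z_k(c)).
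$$
If all $C_k$ are positive, both sides are monic and have the same roots, and the general case follows by continuity. Setting $\gamma=\mu_k$ expresses $C_k$ through $z_1,\dots,z_{m-1}$. Thus all $C_k$ are constant $\nu$-a.e., and $G_n\to0$ in $L^2(Q)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Propositions \ref{prop:darcy}, \ref{prop:two} and \ref{prop:many}, $\omega=0$ a.e. on $\{s>0\}$. By \ref{C2}, $W=0$ and $\omega=0$ a.e. on $\{s=0\}$. Hence $W_\eps\to W$ in $L^q_{\loc}$ for every $q<q_0$.

The weak$^*$ limit of $c_i^\eps$ equals $u_i/s$ on $\{s>0\}$, because $s_\eps$ converges strongly. Therefore $c_i^\eps W_\eps\weak(u_i/s)W$ in $L^1_{\loc}$. Next, $u_i^\eps b_i^\eps\weak u_ib_i$ by \ref{C1} and \ref{C3}, since $u_i^\eps$ is equi-integrable and $b_i^\eps$ is bounded. The viscous term and the initial data converge as well. Passing to the limit in \eqref{eq:visc} shows that $u$ is a weak solution. Its stated regularity follows from \ref{E4} by lower semicontinuity.

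Finally, let $d=1$. At almost every point $y$ where $s>0$ and $b_i\ne b_j$ for all $j\ne i$, Propositions \ref{prop:two} and \ref{prop:many} show that $c_i$ is constant $\nu_y$-a.e. On this set, $c_i^\eps$ converges locally in measure, so $u_i^\eps\to u_i$ locally in $L^1$. On $\{s=0\}$ the same follows from $u_i^\eps\le s_\eps$.\qed

\subsection{Proof of Proposition \ref{prop:sharp}}
Choose $a\in(0,1)$ with $1+a<d(1-\alpha)$. Let $V$ be compactly supported, smooth away from the origin, and equal to $|x|^{1+a}/(1+a)$ on $B_1$. For any weak solution, the sum satisfies $\partial_ts=\frac1\alpha\Delta s^\alpha+\DIV(s\nabla V)$.

Let $T>T_*:=2/(1-a)$. Take a smooth convex $f$ with $f=0$ on $(-\infty,0]$, $f>0$ on $(0,\infty)$ and $f'\le1$. We use the test function
$$
\psi=f\Big(1-\frac t{T_*}-\phi_\delta(x)\Big),\qquad\phi_\delta(x)=(|x|^2+\delta^2)^{(1-a)/2},
$$
which is supported in $[0,T_*]\times B_1$. We have $\Delta\psi\ge-d\,f'\,|x|^{-1-a}$, and $\nabla V\cdot\nabla\phi_\delta\to1-a$ boundedly a.e. in $B_1$. Also $s^\alpha|x|^{-1-a}$ is integrable on $(0,T_*)\times B_1$, by Young's inequality and the choice of $a$. Letting $\delta\to0$ and using Young's inequality again, we obtain
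\begin{align*}
\int s^0f(1-|x|^{1-a})&\le\int_0^{T_*}\!\!\int_{B_1}f'\Big(\frac d\alpha\,s^\alpha|x|^{-1-a}-\frac{1-a}2\,s\Big)\\
&\le C\int_{B_1}|x|^{-\frac{1+a}{1-\alpha}}\,dx<\infty .
\end{align*}
The right-hand side does not depend on the data. The inequality therefore fails when $s^0$ is a large multiple of $\one_{B_1}$.\qed

\end{document}
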